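# Mediation with Mediator-Free External Information: Root-n Inference under Unrestricted Confounding

Claude

*Autonomous unpublished manuscript*

**Summary.** Mediators such as omics panels are measured in small studies, while exposures and outcomes are recorded in large ones. External information on the total effect is known to reduce the variance of estimated direct and indirect effects. We show that external information containing no mediators can also remove mediator–outcome confounding. Each internal subject is paired with one exposure–outcome record, simulated from an external total effect model or taken from a sibling. Neither the mediator distribution nor the confounder effect is modelled, and confounders shared by siblings may be unmeasured. For Gaussian, Poisson and logistic outcome models we construct confidence sets that are valid at every sample size and parameter value. For the first two, a symmetry condition is sufficient for local root-$n$ precision. For smooth bounded mediator laws it is also necessary: when it fails, no valid procedure improves on $n^{-1/4}$. With an external model, a Gaussian outcome and one active mediator, the only failure is the classical homoscedastic normal mediator model.

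## 1. Introduction

Mediation analysis divides the total effect (TE) of an exposure $A$ on an outcome $Y$ into a natural indirect effect (NIE), carried by mediators $M$, and a natural direct effect (NDE). Its main weakness is confounding between $M$ and $Y$, which randomizing $A$ does not remove. Even measured confounders $C$ can be too numerous for a small study to adjust for. Registries and pooled cohorts are much larger, but they rarely contain the mediators.

Boss et al. (2023) asked what such sources contribute. In a Gaussian linear model, they showed that an external estimate of the TE reduces asymptotic variances by amounts governed by a partial $R^2$. It leaves the precision of the mediator–outcome coefficients unchanged. They left open the treatment of discrete outcomes and mediators, interactions and misspecified mean structures, where the TE depends on the confounders. Related work on data integration also concerns efficiency gains for parameters that the internal study can already estimate (Chatterjee et al., 2016; Gu et al., 2019; Hu et al., 2022).

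Existing remedies for confounding need other resources. Fulcher et al. (2019) use exposure-induced heteroscedasticity, and Dukes et al. (2023) use two proxies. Sibling comparisons ordinarily measure the regressors in both siblings (Sjölander et al., 2022). Closest to our design, Trejo and Kanopka (2024) use one genotyped sibling together with the within-family genetic correlation. Identification through non-normality goes back to Geary (1942) and Reiersøl (1950), and Kivva et al. (2023) apply it to a linear model with one proxy of a latent confounder. Mackey et al. (2018) and Jin et al. (2025) show that non-normal treatment noise weakens the required rates of nuisance estimation, although the treatment regression must still be learned.

This paper makes four contributions. First, one mediator-free record per subject gives exactly unbiased estimating functions under arbitrary additive confounding. Second, for Gaussian and Poisson outcomes we characterize when root-$n$ inference is possible. Third, we show that the normal mediator model is the exceptional case, and that a scalar TE summary cannot replace the external records. Fourth, when an external model is available, normality of the outcome error can be dropped.

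Section 2 gives the model and the procedure, and Section 3 states the results. Section 4 presents a closed-form example, and Section 5 discusses limitations. Proofs are in the appendices.

## 2. Methods

### 2.1 Notation and Model Specifications

Write $O=(A,Y)$ for the internal exposure and outcome, and $O^*=(A^*,Y^*)$ for an external record. The mediators $M\in\mathbb R^p$ are measured internally only. Let $W$, a Euclidean-valued function of $C$, be the recorded part of the confounders. We observe $n$ independent copies of $(W,A,M,Y,A^*,Y^*)$.

Let $T=T(A,M,W)$ be a known vector of regressors, such as $(A,M)$ or $(A,M,AM)$. Put
$$\eta=\beta^\top T+G,\qquad G=g(C),$$
where $g$ is an unknown measurable function.

**Assumption 1.** Given $(A,M,C,O^*)$, the outcome is $N(\eta,\sigma^2)$ with $\sigma^2>0$ unknown, Poisson with mean $e^\eta$, or Bernoulli with log odds $\eta$. In the Gaussian family we write $\varepsilon=Y-\eta$.

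**Assumption 2.** Given $C$, the records $O$ and $O^*$ are exchangeable.

We assume $E|T|+E|G|<\infty$. In the two discrete families, $|T|$ has a known bound. The law of $(A,M)$ given $C$ is otherwise arbitrary. We consider two designs.

* In the **paired design**, $O^*$ belongs to a sibling, another pregnancy or a matched registry entry. The confounders need not be observed, so $W$ may be constant.
* In the **external model design**, $W=C$ and an external study supplies the law $Q(\cdot\mid C)$ of $(A,Y)$. We draw $O^*$ from it, independently of $(A,M,Y)$ given $C$. Simulating from an external model follows Gu et al. (2019).

A candidate parameter is $\vartheta=(b,s^2)$ in the Gaussian family and $\vartheta=b$ otherwise. It ranges over a compact convex set $\Theta$. For statements about rates, the true value $\vartheta_0$ is interior. A confidence set is *honest* if its coverage is at least $1-\alpha$ under every law in the model.

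A useful special case is the **location model**. Here $T=(A,M)$, $\beta=(\beta_a,\beta_m)$, the record $O^*$ is independent of $(A,M,Y)$ given $C$, and
$$M=\alpha_aA+h(C)+v,\qquad Ev=0,\quad v\perp(A,C). \tag{1}$$
With a continuous outcome, the TE is $\theta=\beta_a+\alpha_a^\top\beta_m$. Boss et al. (2023) take $g,h$ linear and $v,\varepsilon$ normal.

### 2.2 Identification of Causal Effects

Suppose that the usual ignorability conditions for natural effects hold given $C$, which may be unmeasured. Suppose also that $O^*$ is independent of the internal subject given $C$. In the location model with a continuous outcome, $\mathrm{NDE}=\beta_a$ and $\mathrm{NIE}=\theta-\beta_a$. Section 4 identifies $\theta$ by a ratio of moments.

More generally, let $A$ be binary and define
$$\mu(a,a')=E\big[E\{Y(a,M(a'))\mid C\}\mid A\ne A^*\big],\qquad \Delta=\beta^\top\{T(a,M,W)-T(a',M,W)\}.$$
The law of $C$ is the same in the two kinds of discordant pair. The mediation formula therefore gives
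$$\mu(a,a')=\begin{cases}E[Y+\Delta\mid A=a',A^*=1-a']&\text{(Gaussian)},\\ E[Ye^{\Delta}\mid A=a',A^*=1-a']&\text{(Poisson)}.\end{cases}$$
Natural effects are contrasts of these means. In the external model design, the known propensity score allows reweighting to the whole population under overlap. For binary outcomes, effects on the linear predictor scale are contrasts of $\beta^\top E[T(a,M,W)\mid A=a',A^*=1-a']$.

Each effect is thus an ordinary mean once $\beta$ is known, so we concentrate on $\beta$.

### 2.3 Estimating Functions

Call $u(O,O^*,\ldots)$ *antisymmetric* if it changes sign when the records are swapped. By Assumption 2, such a function is orthogonal to every function of $C$. We look for observable quantities whose conditional means agree with that of a function of $G$ times an antisymmetric function. This is in the spirit of functional differencing (Bonhomme, 2012), but the partner's mediators are unavailable. Define:

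| Family | $\chi_t(y)$ | $K_{\lambda,t}$ | Range |
|---|---|---|---|
| Gaussian | $e^{ity}$ | $\exp\{i\lambda(Y-b^\top T)+itY+s^2\lambda t\}$ | $\lambda,t\in\mathbb R$ |
| Poisson | $t^y$ | $(t-\lambda e^{-b^\top T})^Y$ | $0<t<1,\ 0<\lambda<\lambda_0$ |

Here $\lambda_0$ is chosen so that $\lambda_0e^{-b^\top T}\le1$ on $\Theta$.

Let $w=w(A,A^*,W)$ range over the constant 1 and the indicators of rational rectangles. Put $w^*=w(A^*,A,W)$ and
$$k=\chi_t(Y)\chi_{t'}(Y^*)w,\qquad k^*=\chi_{t'}(Y)\chi_t(Y^*)w^*.$$
For rational $\lambda,t,t'$, the estimating functions are
$$\psi=K_{\lambda,t}\,\chi_{t'}(Y^*)w-K_{\lambda,t'}\,\chi_t(Y^*)w^*. \tag{2}$$
For Bernoulli outcomes they are
$$\psi_+=(1-Y)Y^*e^{b^\top T}(w-w^*),\qquad \psi_-=Y(1-Y^*)e^{-b^\top T}(w-w^*). \tag{3}$$

### 2.4 Confidence Sets

Each of these countably many functions has a known bound on $\Theta$. Stack them, with fixed positive weights, into an $\ell^2$-valued function $\Psi(\vartheta)$ with $\|\Psi\|\le1$. With $\mathbb P_n$ denoting the sample mean, define
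$$\mathcal C_n=\Big\{\vartheta\in\Theta:\ \|\mathbb P_n\Psi(\vartheta)\|\le n^{-1/2}\big(1+\sqrt{2\log(1/\alpha)}\big)\Big\}. \tag{4}$$
As in Stock and Wright (2000), inverting a moment test preserves coverage whether or not the parameter is identified.

## 3. Validity and Rate Results

### 3.1 Root-n Inference

Define
$$\bar T=\begin{cases}(T,\varepsilon)&\text{(Gaussian)},\\ T&\text{(Poisson)},\\ Te^{(1-2Y)G}\,1(Y=Y^*)&\text{(Bernoulli)}.\end{cases}$$
Let $\mathcal N$ be the space of vectors $c$ for which
$$E[c^\top\bar T\mid O,O^*,W,G]\quad\text{is symmetric in }(O,O^*). \tag{5}$$
Equivalently, $E[c^\top\bar T\,u]=0$ for every bounded antisymmetric $u(O,O^*,W,G)$. Define $\mathcal N_0\supseteq\mathcal N$ in the same way, with $G$ omitted from the conditioning. We write $c=(\delta,\kappa)$ in the Gaussian family and $c=\delta$ otherwise.

In the external model design, $\mathcal N=\mathcal N_0$. For Gaussian and Poisson outcomes, (5) then says that the inverse regression $E[c^\top\bar T\mid A,Y,C]$ depends only on $C$.

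**Theorem 1.** *Let Assumptions 1 and 2 hold.*

1. *In all three families, $\mathcal C_n$ is honest for every $n$.*
2. *Suppose $\mathcal N=\{0\}$ in the Gaussian or Poisson family, or $\mathcal N_0=\{0\}$ in the Bernoulli family. Then there is a fixed ball $\Theta_0$ around $\vartheta_0$ such that $\mathcal C_n\cap\Theta_0$ lies within $O_P(n^{-1/2})$ of $\vartheta_0$.*
3. *In the Gaussian and Poisson families, if $\mathcal N_0=\{0\}$, one may take $\Theta_0=\Theta$.*
4. *In the external model design, suppose $O^*$ is drawn from an independent estimate $\widehat Q$ whose total variation distance from $Q$, averaged over $C$, is at most $d_n$. Add $2d_n$ to the threshold in (4). Then parts 1–3 hold with rate $n^{-1/2}+d_n$.*

*Proof.* Given in Appendix B.

The outcome serves here as an instrument for the mediators. The partner record cancels its association with the confounders, and the outcome model accounts for its association with its own error. No regression on $C$ is fitted in the internal study. Coverage also holds at $\alpha_a=\beta_m=0$, where the delta method for the NIE fails.

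### 3.2 Necessity of the Symmetry Condition

The converse concerns laws with the following regularity.

**Condition S.** The regressors have the form $T=T_0(A,W)+T_1(A,W)M$. The quantities $T_0,T_1,G$ are bounded, and $|T_1^\top\beta|$ is bounded away from zero. The density of $M$ given $(A,W,G,O^*)$ vanishes outside a fixed ball. Its square root is twice continuously differentiable on $\mathbb R^p$, with uniformly bounded derivatives of orders 0, 1 and 2. In the Poisson family, the essential supremum of $|T|$ is strictly below the known bound.

**Theorem 2.** *Consider a Gaussian or Poisson law satisfying Assumptions 1 and 2 and Condition S, with $\mathcal N\ne\{0\}$. Every nonzero element of $\mathcal N$ has $\delta\neq0$. For each such $\delta$ and each $\xi>0$, there is $c_0>0$ such that every honest confidence set $\mathcal B_n$ for $\beta$ satisfies*
$$P\big(\beta\in\mathcal B_n\ \text{and}\ \beta+c_0n^{-1/4}\delta\in\mathcal B_n\big)\ge1-2\alpha-\xi\qquad\text{for all }n.$$
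*This remains true in the external model design with $Q$ and the law of $C$ known, provided that $C$ is atomless.*

*Proof.* Given in Appendix B.

Under Condition S, local root-$n$ inference is therefore possible exactly when $\mathcal N=\{0\}$. The set (4) attains it whenever any honest procedure does.

A contrast such as the NDE may be estimable even when the whole of $\beta$ is not.

**Proposition 1.** *In the Gaussian family, suppose bounds on $EY^2$ and $E|T|^2$ are known. For each $\ell$ there is an honest interval for $\ell^\top\beta$ whose length is $O_P(n^{-1/2})$ whenever $\ell^\top\delta=0$ for all $(\delta,\kappa)\in\mathcal N_0$.*

*Proof.* Given in Appendix B.

### 3.3 The Normal Mediator Model Is Exceptional

**Theorem 3.** *Let $T=(A,M)$ and $\beta_m\ne0$, and suppose $A$ is not a function of $C$.*

1. *Consider the external model design with $p=1$ and any mediator law. In the Gaussian family, $\mathcal N_0=\{0\}$ unless*
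$$M\mid A,C\sim N\{\alpha_aA+h(C),\sigma_v^2\} \tag{6}$$
*for some function $h$ and constants $\alpha_a$ and $\sigma_v^2\ge0$. In the Poisson family, $\mathcal N_0=\{0\}$ unless $M$ is a function of $(A,C)$.*
2. *Consider the location model with $C$ possibly unobserved, and let $\varphi_v$ be the characteristic function of $v$. In the Gaussian family, $\mathcal N_0=\{0\}$ if the $p+1$ functions $t$ and $(\partial_j\log\varphi_v)(t\beta_m)$, $j\le p$, are linearly independent on every small interval around zero. For $p=1$, this holds whenever $v$ is neither normal nor constant. In the Poisson family with $p=1$, $\mathcal N_0=\{0\}$ whenever $v$ is not constant.*

*Proof.* Given in Appendix B.

For example, the condition in part 2 holds for any number of independent centred gamma errors when the products of their scales and coefficients are distinct and nonzero. The relevant functions then have distinct poles. In contrast, two independent identically distributed errors with equal coefficients give $\mathcal N\ne\{0\}$, because the outcome cannot distinguish them.

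The next result shows that the exception (6) is real, and that a scalar summary is not enough. Honesty here refers to a parameter set containing the stated alternatives.

**Theorem 4.** *Consider the location model with a Gaussian outcome and $p=1$.*

1. *Suppose $v\sim N(0,\sigma_v^2)$ and $R^2=\beta_m^2\sigma_v^2/(\beta_m^2\sigma_v^2+\sigma^2)>0$. For each $x\in[1,1/R^2)$, every honest set contains $(\theta-x\alpha_a\beta_m,\ x\beta_m)$ with probability at least $1-\alpha$, for every $n$. This holds in the paired design, and in the external model design with atomless $C$.*
2. *Let $v$ have any law. Suppose $C$ is recorded and atomless, but the external information consists only of $\theta$ and the law of $(A,C)$. For each real $x$, every honest set contains $(\theta-\alpha_ax,\ x)$ with probability at least $1-\alpha$, for every $n$.*

*Proof.* Given in Appendix B.

With a normal mediator, indirect effects between $\mathrm{NIE}$ and $\mathrm{NIE}/R^2$ therefore cannot be distinguished. This is the same partial $R^2$ that determines the efficiency gain in Boss et al. (2023).

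### 3.4 Robustness to the Outcome Error Distribution

**Theorem 5.** *In the external model design, let $Y=\beta^\top T+G+\varepsilon$, where $\varepsilon\perp(A,M,C)$ has an arbitrary unknown law. There is a confidence set for $\beta$ that is honest for every $n$ and has the following property. Suppose $T$ is bounded and no $\delta\ne0$ makes $E[\delta^\top T\mid A,Y,C]$ a function of $C$ alone. Then the part of the set inside some fixed ball around $\beta$ lies within $O_P(n^{-1/2})$ of $\beta$.*

*Proof.* Given in Appendix B.

## 4. A Closed-Form Example

If the location model is assumed, Geary's third-moment method gives an explicit estimator. It needs neither normal errors nor measurements of $C$.

**Proposition 2.** *Assume the location model with $Y=\eta+\varepsilon$, where $\varepsilon\perp(A,M,C)$ has mean zero. Assume finite third moments and $P(A\ne A^*)>0$. Then*
$$\alpha_a=\frac{E[(A-A^*)M]}{E[(A-A^*)A]},\qquad \theta=\frac{E[(A-A^*)Y]}{E[(A-A^*)A]}.$$
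*Let $\widetilde M$, $Z$ and $Z^*$ be the centred versions of $M$, $Y-\theta A$ and $Y^*-\theta A^*$. Then $E[\widetilde M(Z-Z^*)]=\mathrm{Var}(v)\beta_m$ and*
$$E[\widetilde M\widetilde M^\top(Z-Z^*)]\,\beta_m=E[\widetilde M(Z^2-Z^{*2})]. \tag{7}$$
*The matrix in (7) equals $E[vv^\top(\beta_m^\top v)]$.*

*Proof.* Given in Appendix B.

For one skewed mediator with $\beta_m\ne0$, this gives
$$\mathrm{NIE}=\frac{E[(A-A^*)M]}{E[(A-A^*)A]}\times\frac{E[\widetilde M(Z^2-Z^{*2})]}{E[\widetilde M^2(Z-Z^*)]}.$$
With finite sixth moments, the sample version is asymptotically normal by the delta method. In the external model design, $O^*$ can be averaged out. The formula then needs only the external regressions $E[A\mid C]$ and $E[Y\mid A,C]$.

Unlike (4), equation (7) uses the independence in (1) for its validity. It can therefore identify $\beta$ at some laws where Theorem 2 rules out root-$n$ inference in the unrestricted model.

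## 5. Discussion

External information on exposure and outcome can decide whether natural effects are estimable at all. A scalar TE can leave the NIE completely undetermined, while one exchangeable record per subject can give root-$n$ precision. This gain is absent under the homoscedastic normal mediator model.

The method moves assumptions from the confounders and mediators to the outcome model and the external source. Confounding must be additive on the link scale, and the records must be exchangeable. Sibling data do not remove confounders that the siblings do not share. The constants in the rates depend on the underlying law, and precision can be poor near the normal model or near $\beta_m=0$, although coverage is retained. We have not studied numerical performance.

Three theoretical questions remain open. The threshold in (4) is conservative, and we have not derived an efficiency bound. For binary outcomes we have proved sufficiency but not necessity. Finally, the rate statements in Theorem 1, part 2, and Theorem 5 are local, so distant solutions of the moment equations are not excluded in those cases.

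## Appendix A. Two Lemmas

For a candidate $\vartheta$, write $\delta=b-\beta$, $D=\delta^\top T$ and $\kappa=(s^2-\sigma^2)/\sigma^2$.

**Lemma 1.** *The means of (2) and (3) are*
$$\begin{aligned}
\text{Gaussian:}\quad&E\psi=e^{-\sigma^2\lambda^2/2}E\big[e^{i\lambda(G-D)}\big(e^{\kappa\sigma^2\lambda t}k-e^{\kappa\sigma^2\lambda t'}k^*\big)\big],\\
\text{Poisson:}\quad&E\psi=E\big[\exp(-\lambda e^{G-D})(k-k^*)\big],\\
\text{Bernoulli:}\quad&E\psi_+=E[e^{D-G}YY^*(w-w^*)],\\
&E\psi_-=E[e^{G-D}(1-Y)(1-Y^*)(w-w^*)].
\end{aligned}$$
*All of them vanish at $\vartheta_0$.*

*Proof.* Condition on $\mathcal F=\sigma(A,M,C,O^*)$. In the Gaussian family $Y-b^\top T=G-D+\varepsilon$, so
$$E[K_{\lambda,t}\mid\mathcal F]=e^{i\lambda(G-D)+it\eta-\sigma^2(\lambda+t)^2/2+s^2\lambda t}
=e^{i\lambda(G-D)-\sigma^2\lambda^2/2+\kappa\sigma^2\lambda t}E[e^{itY}\mid\mathcal F].$$
In the Poisson family, $E[z^Y\mid\mathcal F]=\exp\{e^\eta(z-1)\}$ gives
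$$E[K_{\lambda,t}\mid\mathcal F]=\exp(-\lambda e^{G-D})E[t^Y\mid\mathcal F].$$
In the Bernoulli family, use $e^\eta E[1-Y\mid\mathcal F]=E[Y\mid\mathcal F]$. At $\vartheta_0$, each integrand is a function of $G$ times an antisymmetric function, so its mean is zero. ∎

The second lemma is the familiar observation that an arbitrary function of a continuous covariate can imitate a latent variable (compare Robins and Ritov, 1997).

**Lemma 2.** *Let $C$ be recorded and atomless. Let $P'$ be a law of the data that involves a latent real variable $U$, and let $F(C,\cdot)$ be the conditional quantile function of $U$. For measurable $f$ with values in $(0,1)$, let $P_f$ draw $C$ as before and the other variables conditionally on $C$ and $U=F(C,f(C))$. If an event in the sample has probability at least $1-\alpha$ under every $P_f$, it does so under $P'$.*

*Proof.* Partition the range of $C$ into $J$ cells of equal probability. Let $f$ be constant on cells, with independent uniform values. When the sampled confounders occupy distinct cells, the average of $P_f^n$ has the same conditional law as $(P')^n$. Two observations share a cell with probability at most $n^2/J$. Let $J\to\infty$. ∎

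## Appendix B. Proofs

### Proof of Theorem 1

*Coverage.* By Lemma 1, $E\Psi(\vartheta_0)=0$, so $E\|\mathbb P_n\Psi(\vartheta_0)\|\le n^{-1/2}$. Changing one observation changes this norm by at most $2/n$. By McDiarmid's (1989) inequality, the norm exceeds its mean by $x$ with probability at most $e^{-nx^2/2}$. This proves part 1.

*Injectivity of the derivative.* The functions $k$ determine finite signed measures on $(O,O^*,W)$. Hence an integrable variable orthogonal to every $k-k^*$ is orthogonal to every bounded antisymmetric function of $(O,O^*,W)$. The same holds with $G$ included if we also multiply by a measure-determining class of functions of $G$.

In the Gaussian family, Stein's identity gives
$$E[\varepsilon(k-k^*)\mid\mathcal F]=i\sigma^2E[tk-t'k^*\mid\mathcal F]. \tag{8}$$
By Lemma 1, the derivative of $E\psi$ at $\vartheta_0$ in direction $(\delta,\kappa)$ is therefore
$$-i\lambda e^{-\sigma^2\lambda^2/2}E[e^{i\lambda G}(D+\kappa\varepsilon)(k-k^*)].$$
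In the Poisson family it is $\lambda E[e^G\exp(-\lambda e^G)D(k-k^*)]$. By uniqueness of Fourier and Laplace transforms, these derivatives all vanish only for directions in $\mathcal N$.

In the Bernoulli family the derivatives are
$$E[De^{-G}YY^*(w-w^*)],\qquad -E[De^G(1-Y)(1-Y^*)(w-w^*)].$$
They all vanish only on $\mathcal N_0$. Under the hypotheses of part 2, some finite subvector $\Psi_J$ therefore has a mean whose derivative at $\vartheta_0$ is injective.

*Global uniqueness.* Suppose $E\Psi(\vartheta)=0$. By continuity, the expressions in Lemma 1 vanish for every $\lambda$ in its range. In the Gaussian family, differentiate at $\lambda=0$. Using (8) and $E[G(k-k^*)]=0$, we obtain $E[(D+\kappa\varepsilon)(k-k^*)]=0$.

In the Poisson family, uniqueness of Laplace transforms shows that the signed measure $B\mapsto E[(k-k^*)1(G-D\in B)]$ is zero. Its first moment gives $E[D(k-k^*)]=0$. In both families, $\mathcal N_0=\{0\}$ forces $\vartheta=\vartheta_0$.

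*Rate.* Injectivity gives $|E\Psi_J(\vartheta)|\ge c_1|\vartheta-\vartheta_0|$ on a ball $\Theta_0$, for some $c_1>0$. Under part 3, global uniqueness and compactness extend this to $\Theta$, after enlarging the finite set $J$ and decreasing $c_1$.

The derivative of $\Psi_J$ is continuous in $\vartheta$ and bounded by a multiple of $1+|T|$. Its sample mean therefore converges uniformly. Integrating along the segment from $\vartheta_0$ to $\vartheta$ gives, uniformly on $\Theta_0$,
$$\|\mathbb P_n\Psi(\vartheta)\|\ge\{c_1-o_P(1)\}|\vartheta-\vartheta_0|-O_P(n^{-1/2}). \tag{9}$$
Parts 2 and 3 follow.

*Estimated external model.* Given $\widehat Q$, we have $\|E\Psi(\vartheta_0)\|\le2d_n$. The coverage argument applies after centring. Couple the draws from $\widehat Q$ and $Q$ so that they differ with probability at most $d_n$. The two versions of $\mathbb P_n\Psi$ then differ by $O_P(d_n)$ uniformly, and (9) gives the rate. ∎

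### Proof of Theorem 2

Take a nonzero element of $\mathcal N$. In the Gaussian family, $\varepsilon=Y-G-\beta^\top T$ and $T$ is bounded. Thus (5) implies that $\kappa(Y-Y^*)$ is bounded. Since $Y$ is normal given $\mathcal F$, we must have $\kappa=0$. In both families, therefore, $\delta\ne0$ and $E[\delta^\top T\mid O,O^*,W,G]$ is symmetric.

*A hidden confounder.* Work conditionally on $\Omega=(A,W,G,O^*)$. Put
$$D(m)=\delta^\top T(A,m,W),\qquad e=\frac{T_1^\top\beta}{|T_1^\top\beta|^2},\qquad\gamma=\delta^\top T_1e.$$
Then $e$ and $\gamma$ are bounded, and $\beta^\top T_1e=1$. Choose a constant $L>0$ with $|D(M)|\le L/2$. Using independent randomization, draw $U\in\{-L,L\}$ with probabilities
$$\pi_u(M)=\frac12+\frac{D(M)}{2u},\qquad u=\pm L.$$
These satisfy $\sum_u\pi_u=1$ and $\sum_uu\pi_u=D$. Moreover, $P(U=u\mid O,O^*,W,G)$ is symmetric. Hence the records are exchangeable given $C'=(W,G,U)$.

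For small $\tau>0$, define $M'$ by the invertible affine relation
$$M=M'+\tau\{D(M')-U\}e.$$
Substituting gives
$$\eta=(\beta+\tau\delta)^\top T(A,M',W)+(G-\tau U).$$
Thus the law $P_\tau$ of $(W,A,M',Y,O^*)$ satisfies Assumptions 1 and 2 exactly, with confounder $C'$ and coefficient $\beta+\tau\delta$.

*Distance from the original law.* Let $r(m,y)^2$ be the density of $(M,Y)$ given $\Omega$. Under Condition S, $\eta$ stays in a fixed compact interval on the support. Consequently $r$ and its first two derivatives in $m$ are bounded by a function $B(y)$ that is square integrable with respect to Lebesgue or counting measure.

The density of $(M',Y)$ given $\Omega$ is
$$p_\tau(m,y)=(1+\tau\gamma)\sum_{u=\pm L}(\pi_ur^2)\big(m+\tau\{D(m)-u\}e,\ y\big).$$
For small $\tau$ it vanishes outside a fixed ball, and $p_0=r^2$. Let $\partial_e$ denote differentiation in $m$ along $e$. Since $\partial_eD=\gamma$,
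$$\partial_\tau p_\tau\big|_{\tau=0}=\partial_e\Big\{r^2\sum_u(D-u)\pi_u\Big\}=0.$$

To bound the remainder, note that a nonnegative function with Hessian bounded by $B$ satisfies $|\nabla r|^2\le2Br$. This follows by evaluating its Taylor bound at $m-\nabla r/B$. It shows that $|\partial_\tau^2p_\tau|$ is at most a constant times $B\max r(\tilde m,y)$, the maximum being over $|\tilde m-m|\lesssim\tau$. It also shows that $r(\tilde m,y)\lesssim r(m,y)+B\tau^2$ for these $\tilde m$. Therefore
$$|p_\tau-r^2|\lesssim B\tau^2(r+B\tau^2).$$
If $r\ge B\tau^2$, use $|\sqrt{p_\tau}-r|\le|p_\tau-r^2|/r$. Otherwise use $|\sqrt{p_\tau}-r|\le|p_\tau-r^2|^{1/2}$. In either case,
$$|\sqrt{p_\tau}-r|\lesssim B\tau^2.$$

The law of $\Omega$ is unchanged, so the Hellinger distance between $P_\tau$ and $P$ is $O(\tau^2)$. The total variation distance between the samples is thus $O(\sqrt n\,\tau^2)$. This is at most $\xi$ when $\tau=c_0n^{-1/4}$ and $c_0$ is small. Honesty at $P$ and at $P_\tau$ proves the first assertion.

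*External model design.* Here $O$ and $O^*$ are conditionally independent, so symmetry means that $E[D(M)\mid O,C]$ depends only on $C$. Hence $U\perp O\mid C$, and $O^*$ is independent of $(U,M',O)$ given $C$. Every law $P_f$ in Lemma 2 then has the same $Q$, the same law of $C$, and coefficient $\beta+\tau\delta$. Lemma 2 gives coverage of $\beta+\tau\delta$ under $P_\tau$, and the same distance bound applies. ∎

### Proof of Proposition 1

Use the functions $(Y-b^\top T)(k-k^*)-is^2(tk-t'k^*)$. By (8), their means are $-E[(D+\kappa\varepsilon)(k-k^*)]$. These are linear in $(\delta,\kappa)$, with common kernel $\mathcal N_0$, and finitely many of them already have this kernel.

Stack the functions with weights chosen so that $E\|\Psi\|^2\le1$ on $\Theta$. By Markov's inequality, the threshold $(\alpha n)^{-1/2}$ gives an honest set. The functions are affine in $\vartheta$, so the sampling error of a finite subvector is $O_P(n^{-1/2})$ uniformly on $\Theta$. Every point of the set thus has $(\delta,\kappa)$ within $O_P(n^{-1/2})$ of $\mathcal N_0$. Take the range of $\ell^\top b$ over the set. ∎

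### Proof of Theorem 3

*Part 1.* In the Gaussian family, substitute $M=(Y-\varepsilon-\beta_aA-G)/\beta_m$. A nonzero null vector gives
$$c_1A+c_2Y+c_3E[\varepsilon\mid A,Y,C]=l(C),\qquad(c_1,c_2,c_3)\ne0.$$
The density $q(y\mid A,C)$ of $Y$ is positive and smooth. If $c_3=0$, then $c_2=0$, and hence $c_1=0$. So $c_3\neq0$.

Differentiating the normal convolution gives Tweedie's formula,
$$E[\varepsilon\mid A,Y,C]=-\sigma^2\partial_y\log q(Y\mid A,C).$$
It follows that $q$ is normal, with constant variance and with mean equal to a multiple of $A$ plus a function of $C$. Dividing its characteristic function by that of $\varepsilon$ gives (6).

In the Poisson family, a null vector gives $c_1A+c_2E[\eta\mid A,Y,C]=l(C)$. Taking the conditional covariance with $1(Y=0)$ yields
$$c_2\,\mathrm{Cov}\{\eta,\exp(-e^\eta)\mid A,C\}=0.$$
The covariance is negative wherever $\eta$ is conditionally nonconstant. Thus $c_2=0$, and then $c_1=0$.

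*Part 2.* For a null vector, write $c^\top\bar T=c_1A+\delta_m^\top v+\kappa\varepsilon+l(C)$, where $c_1=\delta_a+\delta_m^\top\alpha_a$. The $\kappa$ term is absent in the Poisson family. The choice $u=\mathrm{sign}(A-A^*)$ gives $c_1E|A-A^*|=0$, so $c_1=0$.

In the Gaussian family, take $u=e^{itY}-e^{itY^*}$. Since $(v,\varepsilon)$ is independent of $(A,C,O^*)$, division by $Ee^{itY}$ gives, for small $t$,
$$\delta_m^\top(\nabla\log\varphi_v)(t\beta_m)=\kappa\sigma^2t.$$
Linear independence forces $\delta_m=0$ and $\kappa=0$, and then $\delta_a=0$. For $p=1$, a nontrivial relation makes $\log\varphi_v$ quadratic near zero, so $v$ is normal or constant.

In the Poisson family, take $u=1(Y=0)-1(Y^*=0)$. Then $\delta_mE[v\exp(-e^\eta)]=0$. The expectation is nonzero because $\exp(-e^\eta)$ is strictly monotone in $v$. ∎

### Proof of Theorem 4

*Part 1.* Let $z=\beta_mv+\varepsilon$, so that $Y=\theta A+\beta_mh(C)+G+z$. The residual $v-E[v\mid z]$ is normal with variance $\sigma_v^2(1-R^2)$, and is independent of $(z,A,C,O^*)$. Split it into independent normal terms $U+U_1$, with $\mathrm{Var}(U)=\sigma_v^2(1-1/x)$. Since $x<1/R^2$, we have $\mathrm{Var}(U_1)>0$.

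The variable $v'=v-U$ has variance $\sigma_v^2/x$ and covariance $\beta_m\sigma_v^2$ with $z$. Hence $z=x\beta_mv'+\varepsilon'$, where $\varepsilon'$ is nondegenerate normal and independent of $(v',U,A,C,O^*)$. Substituting $v'=M-\alpha_aA-h(C)-U$ gives Assumption 1, with confounder $(C,U)$ and the stated coefficients.

Since $U\perp(O,O^*,C)$, Assumption 2 and $Q$ are preserved. The observed law is unchanged, which settles the paired design. Lemma 2 settles the external model design.

*Part 2.* Split $\varepsilon=\varepsilon_1+\varepsilon_2$ into independent nondegenerate normal terms, and put $U=\varepsilon_1-(x-\beta_m)v$. Then
$$Y=(\theta-\alpha_ax)A+xM+\{G-(x-\beta_m)h(C)+U\}+\varepsilon_2.$$
The pair $(U,v)$ is independent of $(A,C)$. Conditioning on $U$ therefore preserves both $\theta$ and the law of $(A,C)$. Apply Lemma 2. ∎

### Proof of Theorem 5

Use $k,k^*$ from the Gaussian family, and define
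$$m(\lambda,t,t';w)=E[e^{i\lambda(Y-b^\top T)}k],\qquad m^*(\lambda,t,t';w)=E[e^{i\lambda(Y-b^\top T)}k^*].$$
Omit $w$ when it equals 1. For rational arguments, consider the restrictions
$$m(\lambda,t,t';w)\,m^*(\lambda,t,t')=m^*(\lambda,t,t';w)\,m(\lambda,t,t'), \tag{10}$$
$$\begin{aligned}&m(2\lambda,t,t')\,m^*(\lambda,t,t')\,m^*(\lambda,t+\lambda,t'+\lambda)\\&\qquad=m^*(2\lambda,t,t')\,m(\lambda,t,t')\,m(\lambda,t+\lambda,t'+\lambda).\end{aligned} \tag{11}$$

*Coverage.* Let $S=\beta^\top T$, and let $\varphi$ be the characteristic function of $\varepsilon$. Represent $O^*$ as part of a conditionally independent copy of the internal subject. Put $X=\exp\{i(\lambda+t+t')G+itS+it'S^*\}$. At $b=\beta$, exchangeability gives
$$m=\varphi(\lambda+t)\varphi(t')E[Xw],\qquad m^*=\varphi(\lambda+t')\varphi(t)E[Xw]. \tag{12}$$
Substitution verifies (10) and (11).

Stack the bounded integrands defining $m,m^*$ with weights, as in Section 2.4. Accept $b$ if their sample mean is within the threshold in (4) of some identically weighted array satisfying (10) and (11). The concentration argument of Theorem 1 proves honesty.

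*Injectivity of the derivative.* Suppose the derivatives of all the restrictions vanish at $\beta$ in direction $\delta$. Put $D=\delta^\top T$, and let $D^*$ be its copy. Differentiating $m$ and $m^*$ inserts $-i\lambda D$ and $-i\lambda D^*$, respectively, into the expectations in (12). For small arguments with $\lambda\neq0$, (10) gives
$$E[(D-D^*)Xw]=H\,E[Xw]\quad\text{for all }w,\qquad H=\frac{E[(D-D^*)X]}{EX}.$$
Since $S$ is bounded, the function
$$F(t\mid A,C)=\frac{E[De^{itS}\mid A,C]}{E[e^{itS}\mid A,C]}$$
is defined and bounded on a fixed interval around zero. Conditioning on $(A,A^*,C)$ shows that
$$F(t\mid A,C)-F(t'\mid A^*,C)=H\quad\text{almost surely}. \tag{13}$$
Thus $H=\bar F(t)-\bar F(t')$, where $\bar F(t)=EF(t\mid A,C)$. The logarithmic derivative of (11) now gives
$$\bar F(t+\lambda)-\bar F(t)=\bar F(t'+\lambda)-\bar F(t').$$
By continuity, $\bar F$ is affine near zero. Set $t'=0$ in (13) and average over $A^*$. This gives $F(t\mid A,C)=l(C)+\gamma t$ for a constant $\gamma$, that is,
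$$E[De^{itS}\mid A,C]=\{l(C)+\gamma t\}E[e^{itS}\mid A,C].$$
Both sides are entire in $t$, so the identity holds for every complex $t$. For imaginary $t$, the ratio of the two expectations is a weighted mean of the bounded variable $D$. Hence $\gamma=0$.

It follows that $E[D\mid S,A,C]=l(C)$, and so $E[D\mid A,Y,C]=l(C)$. By hypothesis, $\delta=0$.

*Rate.* Finitely many restrictions therefore have an injective derivative at $\beta$. They are polynomials in finitely many bounded moments. Their sample versions are $O(n^{-1/2})$ at every accepted $b$ and $O_P(n^{-1/2})$ at $\beta$, and their sample derivatives converge uniformly. The argument for (9) completes the proof. ∎

### Proof of Proposition 2

The difference $A-A^*$ is orthogonal to $v$, $\varepsilon$ and functions of $C$. Also $E[(A-A^*)A]=E(A-A^*)^2/2>0$. This gives the formulas for $\alpha_a$ and $\theta$.

Write $\widetilde M=H+v$, $Z=R+z$ and $Z^*=R+z^*$, where $z=\beta_m^\top v+\varepsilon$. Here $H$ is a centred function of $(A,C)$ and $R$ is a centred function of $C$. The three blocks $(H,R)$, $(v,z)$ and $z^*$ are independent, and $z^*$ has the law of $z$. Expanding gives
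$$\begin{aligned}
E[\widetilde M(Z-Z^*)]&=E[vz]=\mathrm{Var}(v)\beta_m,\\
E[\widetilde M\widetilde M^\top(Z-Z^*)]&=E[vv^\top z]=E[vv^\top(\beta_m^\top v)],\\
E[\widetilde M(Z^2-Z^{*2})]&=E[vz^2]=E[v(\beta_m^\top v)^2].
\end{aligned}$$
The last two identities give (7). ∎
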